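\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}

\title[Non-convex media and a single far-field pattern]{Recovering non-convex polyhedral media by a single far-field pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the recovery of a piecewise constant refractive index from the far-field pattern of one incident wave. We prove that media whose interfaces are finitely many disjoint polyhedral surfaces are determined, together with their complex values, by any one nonzero incident wave, at any wave number and in any dimension $n\ge2$. The interfaces need not be convex or nested, and their number is unknown. For real media we also let the interfaces meet, under an explicit condition on the junctions. It holds for all pixel and voxel arrays on unknown grids, and for almost all values on any polyhedral partition. In two dimensions, one plane wave distinguishes any two real media with at most three lines through each junction. Nothing is assumed about the zeros of the total field.
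\end{abstract}

\maketitle

\section{Introduction}

\subsection{Mathematical setup}
Fix $n\ge2$ and $k>0$, and let the potential $V\in L^\infty(\R^n)$ have compact support. An \emph{incident wave} is a solution $u^i\not\equiv0$ of $(\Delta+k^2)u^i=0$ in $\R^n$. The total field $u\in H^2_{loc}(\R^n)$ satisfies
\begin{equation}\label{scat}
\big(\Delta+k^2(1+V)\big)u=0,\qquad
\lim_{|x|\to\infty}|x|^{\frac{n-1}2}(\partial_{|x|}-ik)(u-u^i)=0,
\end{equation}
where the limit is uniform in $\hat x=x/|x|$. This problem is uniquely solvable if $\Im V\ge0$, see \cite{CK}. For other $V$ our results apply to any solution. The far-field pattern $A_{u^i}$ is defined by
\[
u(x)=u^i(x)+|x|^{-\frac{n-1}2}e^{ik|x|}\big(A_{u^i}(\hat x)+O(|x|^{-1})\big).
\]
Primes will mark the objects that belong to a second potential $V'$. We ask whether $A_{u^i}=A'_{u^i}$, for one given $u^i$, forces $V=V'$ when both potentials are constant on the pieces of unknown polyhedral partitions.

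\subsection{Connection to existing studies}
With all incident directions available, uniqueness follows from the methods of \cite{SU,Buk}. One plane wave determines a sound-soft or sound-hard polyhedron, convex or not \cite{AR,EY}. Those proofs use reflection principles that are not available for penetrable media.

For penetrable media, results with one wave grew out of the discovery that corners scatter \cite{BPS,PSV,EH1}. Hu, Salo and Vesalainen \cite{HSV} recovered convex polygons and boxes. Elschner and Hu \cite{EH2} recovered all convex polyhedra, from any incident wave. Bl{\aa}sten and Liu \cite{BL}, whose paper is our starting point, recovered a whole piecewise constant potential for $n=2,3$ in two cases: the partition is known and suitably ordered, or the interfaces bound nested convex polytopes. They assume that the total field does not vanish at the vertices, and verify this for plane waves of low frequency. The same two geometries are treated with conductive interfaces in \cite{CDL,DFL}.

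Without convexity, Cakoni and Xiao \cite{CX} and Ruff and Xiao \cite{RX} recover the convex hull of a planar scatterer under admissibility conditions. The paper \cite{RX} studies corners divided into several sectors, and it exhibits the obstacle to going further. Two corners with the same vertex, bisector and contrast, and with supplementary angles, satisfy the same leading order conditions; see \cite[Proposition~3]{RX} and the remark after it, which concern sources.

A different line of work uses random measurements \cite{APSS,ASS,Har}. For instance, Harrach \cite{Har} shows that a generic boundary current determines all piecewise polynomial conductivities on polyhedral partitions. These arguments count dimensions. They cover large classes of coefficients, but they do not apply to a prescribed input such as a plane wave.

We remove from \cite{BL} the convexity, the nesting and the condition on the total field. For real media with regular junctions we also remove the knowledge of the partition. As far as we know, the result is new already for $V=\chi_D$ with $D$ a non-convex polygon and $u^i$ a plane wave. We do not settle the case of completely arbitrary junctions. Remark~\ref{sharp} shows that our local argument cannot do so.

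\subsection{Improvements to the method}
We work at one exposed edge of the support of $V-V'$. There the total fields have expansions in powers of $r$ and $\log r$, where $r$ is the distance to the edge. Such expansions go back to Kondrat'ev \cite{Kon}, and their first singular term was used for corner scattering in \cite{EH2}. Comparing first singular terms gives Lemma~\ref{first}, a condition of the kind found in \cite{EH2,RX}. Two different corners can satisfy it.

The new step is to differentiate the expansions with respect to $\log r$. This preserves the equations and the equality of the two fields outside a wedge, and it raises the order of vanishing. One measurement thus yields formal solutions of arbitrarily high order on which the two media agree. If $V\ne V'$, the faces of $V-V'$ at the edge must then come in perpendicular pairs. An identity that is quadratic in the potentials excludes such pairs.

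Section~2 contains the statements and Section~3 the proofs.

\section{Main results}

\subsection{Geometric setup}
A \emph{cell} is a bounded open convex polytope. A \emph{polyhedral potential} is a finite linear combination of indicator functions of cells. Functions that agree almost everywhere are identified. We write Euclidean coordinates as $x=(z,y)\in\C\times\R^{n-2}$, with $z=re^{i\theta}$ and $\theta\in\T=\R/2\pi\Z$.

\begin{definition}
A step function $\rho$ on $\T$ is a \emph{profile} of $V$ if, in some Euclidean coordinates, $V(x)=\rho(\theta)$ near the origin.
\end{definition}

In our first geometry the interfaces do not meet.

\begin{definition}
A \emph{simple polyhedron} is the interior $D$ of a finite union of closed cells such that each profile of $\chi_D$ has at most two jumps. A potential has \emph{separated interfaces} if it is a finite sum $\sum_jV_j\chi_{D_j}$, where $V_j\in\C$ and the $D_j$ are simple polyhedra with pairwise disjoint boundaries.
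\end{definition}

Every bounded Lipschitz polyhedron is simple. It may have several components, cavities and handles. The nested geometry of \cite{BL} with finitely many layers is the case of convex $D_1\Supset D_2\Supset\cdots$.

Our second geometry allows junctions. For a step function $\rho$ put
\[
c_j(\rho)=\frac1{2\pi}\int_\T\rho(\theta)e^{-2ij\theta}\,d\theta,\qquad j\in\Z.
\]

\begin{definition}
We call $\rho$ \emph{flat} if $\rho(\theta)+\rho(\theta+\pi)$ is constant, and \emph{nondegenerate} if
\[
c_1c_{-1}\ne0\qquad\text{and}\qquad c_jc_{-j}\ne c_1c_{-1}\quad\text{for all }j\ge2.
\]
A polyhedral potential is \emph{regular} if each of its profiles is flat or nondegenerate.
\end{definition}

Since $c_j=O(1/|j|)$, only finitely many inequalities have to be checked for a given potential.

\begin{proposition}\label{examples}
\begin{enumerate}
\item[(a)] A step function whose jumps lie in at most two classes modulo $\pi$ is flat or nondegenerate. Hence potentials with separated interfaces are regular, and so are linear combinations of indicator functions of rectangular boxes with common axes.
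\item[(b)] A real step function whose jumps lie in at most three classes modulo $\pi$ is flat or has $c_1\ne0$.
\item[(c)] If $\Sigma_1,\dots,\Sigma_J$ are any disjoint cells, then $\sum_jV_j\chi_{\Sigma_j}$ is regular for all $(V_j)$ outside a closed null subset of $\R^J$.
\end{enumerate}
\end{proposition}

\subsection{Unique recovery results}
In each theorem, $k>0$ and the incident wave $u^i$ are arbitrary.

\begin{theorem}\label{sepThm}
Let $n\ge2$ and let $V,V'$ be complex potentials with separated interfaces. If $A_{u^i}=A'_{u^i}$, then $V=V'$.
\end{theorem}

\begin{theorem}\label{regThm}
Let $n\ge2$ and let $V,V'$ be real regular polyhedral potentials. If $A_{u^i}=A'_{u^i}$, then $V=V'$.
\end{theorem}

The two partitions are unrelated. For example, a real voxel array is determined without knowledge of the position, orientation or spacing of its grid. In the plane the condition on the junctions can be weakened.

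\begin{theorem}\label{planeThm}
Let $n=2$ and let $V,V'$ be real polyhedral potentials each of whose profiles is flat or has $c_1\ne0$. Suppose that $A_{u^i}=A'_{u^i}$. If $A_{u^i}\not\equiv0$, or if $u^i$ has no zeros, then $V=V'$.
\end{theorem}

By Proposition~\ref{examples}(b), this applies to plane waves and all real media with at most three lines through each junction, whatever their values.

Finally, the theorem of \cite{BL} for a known partition holds without its hypothesis on the total field. This needs only the first singular term.

\begin{theorem}\label{cellThm}
Let $n\ge2$ and let $\Sigma_1,\Sigma_2,\dots$ be a finite or infinite sequence of disjoint cells. Assume that $\overline{\bigcup_j\Sigma_j}$ is bounded with connected complement, and that each $\Sigma_j$ has a vertex outside $\overline{\bigcup_{l>j}\Sigma_l}$. Let $V,V'$ be bounded, complex, constant on each $\Sigma_j$ and zero elsewhere. If $A_{u^i}=A'_{u^i}$, then $V=V'$.
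\end{theorem}

\section{Proofs}

We use three standard facts. A radiating solution with zero far field vanishes outside a large ball (Rellich's lemma), and an entire radiating solution is zero \cite{CK}. A solution of $(\Delta+Q)u=0$ in a connected open set, with $Q\in L^\infty$, is zero if it vanishes to infinite order at a point \cite{Aro,JK}. In particular, a total field never vanishes to infinite order.

Write $[g](\theta)=g(\theta+)-g(\theta-)$. If $g$ is piecewise smooth with compact support, then
\begin{equation}\label{parts}
\hat g(\lambda):=\int g(\theta)e^{i\lambda\theta}d\theta=\frac i\lambda\sum_\theta[g](\theta)e^{i\lambda\theta}+O(\lambda^{-2}),
\end{equation}
with no error term for step functions. The same holds on $\T$ for integer $\lambda$. By an \emph{exponential sum} we mean a finite sum $\sum_j\gamma_j\zeta_j^t$ with distinct $\zeta_j$ of modulus one. If it tends to zero as the integer $t\to\infty$, then all $\gamma_j$ vanish, as one sees by multiplying by $\zeta_j^{-t}$ and averaging.

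Let $q$ be a step function on $\T$ and let $\kappa\in\C$. We study
\begin{equation}\label{local}
\big(\Delta+\kappa+q(\theta)\big)u=0
\end{equation}
near the origin. Put $T=\Delta_y+\kappa$ and let $Y\subset\R^{n-2}$ be a ball centred at $0$. For $n=2$ the variable $y$ is absent and $T=\kappa$.

A \emph{formal solution for $q$} is a sequence $U=(u_m)_{m\ge0}$ of polynomials in a variable $\ell$, with coefficients in $C^\infty(Y;H^2(\T))$, such that $u_0$ is independent of $\ell$ and
\begin{equation}\label{rec}
L_mu_m=-(q+T)u_{m-2},\qquad L_m=\partial_\theta^2+(m+\partial_\ell)^2,\qquad u_{-1}=u_{-2}=0.
\end{equation}
Let $\Pi_m$ be the orthogonal projection of $L^2(\T)$ onto the span of $e^{\pm im\theta}$. On polynomials with coefficients in $\ker\Pi_m$, the operator $L_m$ is invertible, because $\partial_\ell$ is nilpotent in each degree. On those with coefficients in the range of $\Pi_m$, it equals $\partial_\ell(2m+\partial_\ell)$. So for $m\ge1$ it maps $H^2(\T)[\ell]$ onto $L^2(\T)[\ell]$, and its kernel is spanned by $e^{\pm im\theta}$.

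\begin{lemma}\label{expansion}
Let $u\in H^2_{loc}$ solve \eqref{local} near the origin. For small $Y$ there is a unique formal solution $U$ such that, for every $M$ and locally uniformly in $y$,
\[
u=\sum_{m\le M}r^mu_m(\theta,\log r,y)+O(r^{M+1/2}).
\]
If $u$ is a total field, then $U\ne0$.
\end{lemma}

\begin{proof}
The equation is invariant under translations in $y$. By difference quotients and interior $W^{2,p}$ estimates, every $\partial_y^\alpha u$ is a $C^1$ solution. Let $B$ be a small disc about $z=0$, and let $X_s$ be the Banach space of functions $f$ on $B$ with $r^{-s}f\in L^\infty$. For an integer $M\ge0$ put
\[
G_Mf(z)=\frac1{2\pi}\int_B\Big(\log\Big|1-\frac z\zeta\Big|+\Re\sum_{j=1}^M\frac{z^j}{j\zeta^j}\Big)f(\zeta)\,d^2\zeta.
\]
The kernel depends only on $z/\zeta$ and is absolutely integrable over $\C$ against $|\zeta|^{M-3/2}$. By scaling, $G_M:X_{M-3/2}\to X_{M+1/2}$ is bounded. Also $\Delta_zG_Mf=f$.

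We prove the expansion with a remainder in $C^\infty(Y;X_{M+1/2})$. This is trivial for $M=-2,-1$. Assume it for $M-2$, with remainder $f$. For $2\le m\le M$ choose $w_m$, smooth in $y$, with $L_mw_m=-(q+T)u_{m-2}$. Since $\Delta_z(r^mw_m)=r^{m-2}L_mw_m$ at $\ell=\log r$, the function
\[
u-\sum_{2\le m\le M}r^mw_m+G_M(q+T)f
\]
is harmonic in $z$, and it belongs to $C^\infty(Y;L^\infty(B))$. Its Taylor polynomial of degree $M$ completes the expansion of order $M$. Along each ray an expansion in the functions $r^m\log^jr$ is unique, so the $u_m$ do not depend on $M$. If $U=0$, then $u$ vanishes to infinite order at the origin.
\end{proof}

The \emph{order} of $U\ne0$ is the least $m$ with $u_m\ne0$. By \eqref{rec}, this term is $a(y)e^{im\theta}+b(y)e^{-im\theta}$, where we take $a=b$ if $m=0$. We call $v=(a,b)^\top$ the \emph{leading vector}. In particular, a formal solution that vanishes on an arc of $\T$ is zero. Put
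\[
NU=(\partial_\ell u_m)_{m\ge0},\qquad
M_m(q)=\begin{pmatrix}c_1(q)&c_{m+1}(q)\\ c_{-m-1}(q)&c_{-1}(q)\end{pmatrix}.
\]
The coefficients of $e^{\pm i(m+2)\theta}$ in $q\,(ae^{im\theta}+be^{-im\theta})$ form the vector $M_m(q)v$. If $q$ is nondegenerate, then $M_m(q)v\ne0$ for every leading vector $v$. This follows from the determinant for $m\ge1$, and from $a=b$ for $m=0$.

\begin{lemma}\label{logder}
Let $U$ have order $m$ and leading vector $v$. Then $NU$ is a formal solution whose terms of index less than $m+2$ vanish. Its term of index $m+2$ is the combination of $e^{\pm i(m+2)\theta}$ with coefficient vector $-M_m(q)v/(2m+4)$. If $q$ is nondegenerate, then $N^jU\ne0$ for all $j$.
\end{lemma}

\begin{proof}
The operator $\partial_\ell$ commutes with \eqref{rec}. The terms $u_m$ and $u_{m+1}\in\ker L_{m+1}$ are independent of $\ell$. Hence $\partial_\ell u_{m+2}\in\ker L_{m+2}$. Applying $\Pi_{m+2}$ to \eqref{rec} gives $(2m+4)\partial_\ell u_{m+2}=-\Pi_{m+2}(qu_m)$.
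\end{proof}

From now on $I=(\theta_-,\theta_+)$ is an interval of length less than $\pi$. Formal solutions $U$ for $q$ and $U'$ for $q'$ are \emph{matched} if $q=q'$ and $U=U'$ outside a compact subinterval of $I$. Then $NU$ and $NU'$ are matched too. We write $p=q-q'$.

\begin{lemma}\label{first}
If $U\ne0$ and $U'$ are matched, they have the same order $m$ and the same leading vector $v$, and $M_m(p)v=0$.
\end{lemma}

\begin{proof}
At the first index $m$ where $u_m$ or $u'_m$ is nonzero, both are trigonometric polynomials. They agree on an arc, so they are equal. The same holds for $\partial_\ell u_{m+2}$ and $\partial_\ell u'_{m+2}$. Thus
\[
\big(\partial_\theta^2+(m+2)^2\big)(u_{m+2}-u'_{m+2})=-pu_m,
\]
and we apply $\Pi_{m+2}$.
\end{proof}

We now set up the main argument. Suppose that
\begin{equation}\label{hyp}
U,U'\text{ are matched},\qquad c_1(q)c_{-1}(q)\ne0,\qquad N^jU\ne0\text{ for all }j.
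\end{equation}
Then $M_m(q)$ is invertible for large $m$, so the order of $N^jU$ eventually grows by exactly two at each step. For each $m$ in a progression $\M=\{m_0,m_0+2,\dots\}$ with $m_0\ge1$, we obtain a matched pair $U^{(m)},U'^{(m)}$ of order $m$, and $N$ maps each pair to the next. Write $P_m=a_me^{im\theta}+b_me^{-im\theta}$ for the leading term, $v_m=(a_m,b_m)^\top$, and
\[
\nu=m+2,\qquad E=e^{i(\nu+2)\theta}.
\]
The last two lemmas give
\begin{equation}\label{chain}
v_{m+2}=-\frac1{2\nu}M_m(q)v_m,\qquad M_m(p)v_m=0.
\end{equation}
So $\det M_m(p)=0$ on $\M$. Letting $m\to\infty$, we find
\begin{equation}\label{det}
c_1(p)c_{-1}(p)=0,\qquad c_{m+1}(p)c_{-m-1}(p)=0\quad(m\in\M).
\end{equation}

\begin{lemma}\label{exact}
Assume \eqref{hyp}. For $m\in\M$ there are functions $\alpha_m,\beta_m$ of $y$ such that
\begin{equation}\label{R}
\begin{split}
R_m={}&\alpha_me^{i\nu\theta}+\beta_me^{-i\nu\theta}+i\theta\big(a_{m+2}e^{i\nu\theta}-b_{m+2}e^{-i\nu\theta}\big)\\
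&-\frac1\nu\int_{\theta_-}^\theta\sin\big(\nu(\theta-s)\big)q(s)P_m(s)\,ds,\qquad\theta_-\le\theta\le\theta_-+2\pi,
\end{split}
\end{equation}
belongs to $H^2(\T)$ and satisfies
\begin{gather}
(\partial_\theta^2+\nu^2)R_m=-2\nu P_{m+2}-qP_m,\label{ode}\\
2(\nu+2)\int_\T R_{m+2}E+\int_\T qR_mE=\frac1{2(\nu^2-1)}\int_\T qE\,TP_m.\label{solv}
\end{gather}
The same holds for $q'$ with the same $\alpha_m,\beta_m$, and $R_m-R'_m$ has compact support in $I$.
\end{lemma}

\begin{proof}
Since $NU^{(m)}=U^{(m+2)}$, the terms of $U^{(m)}$ of index $\nu$ and $\nu+2$ have the form
\[
P_{m+2}\ell+S_m\qquad\text{and}\qquad\tfrac12P_{m+4}\ell^2+S_{m+2}\ell+Z_m,
\]
with $S_m,Z_m$ independent of $\ell$. Put $R_m=S_m+TP_m/(4\nu-4)$. Then \eqref{rec} at index $\nu$ is \eqref{ode}, and variation of constants gives \eqref{R}. Outside a compact subinterval of $I$ we have $R_m=R'_m$, so the constants agree.

Take \eqref{rec} at index $\nu+2$ and $\ell=0$, and integrate it against $E$. This gives $\int_\T(2(\nu+2)S_{m+2}+(q+T)S_m)E=0$. The functions $P_mE$ and $P_{m+2}E$ have mean zero, and \eqref{ode} gives $(4\nu+4)\int_\T R_mE=\int_\T qP_mE$. Substitution yields \eqref{solv}.
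\end{proof}

\begin{lemma}\label{second}
Assume \eqref{hyp}, and that $c_{\pm1}(p)=0$ and $c_{\pm(m+1)}(p)=0$ for $m\in\M$. On $I$ define $w(s,\theta)=q(s)q(\theta)-q'(s)q'(\theta)$ and
\[
h(\theta)=\int_{\theta_-}^\theta w(s,\theta)\cos\big(2(\theta-s)\big)ds,\qquad
g(\theta)=h(\theta)-c_1(q)\,\theta e^{2i\theta}p(\theta).
\]
There are constants $\lambda_0,\lambda_1,C$ such that, for all $m\in\M$ and $y\in Y$,
\begin{equation}\label{key}
\Big|a_m\sum_{\theta\in I}[g](\theta)e^{2i\nu\theta}-(\lambda_0+\lambda_1T)b_m\Big|\le\frac Cm\big(|v_m|+|Tv_m|\big).
\end{equation}
\end{lemma}

\begin{proof}
By assumption $\hat p$ vanishes at $\pm2$ and at $2\nu\pm2$. In particular $h$ and $g$ have compact support in $I$. We omit the factor $|v_m|+|Tv_m|$ from error terms.

By \eqref{ode}, $X=R_{m+2}-R'_{m+2}$ solves $(\partial_\theta^2+(\nu+2)^2)X=-pP_{m+2}$. Integrating against $\theta E$ over $I$ gives $2(\nu+2)\int XE=i\int\theta pP_{m+2}E$. The difference of \eqref{solv} for $q$ and $q'$ is therefore
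\[
i\int_I\theta pP_{m+2}E+\int_I(qR_m-q'R'_m)E=\frac{\hat p(4)}{2\nu^2}Tb_m+O(\nu^{-3}).
\]
Insert \eqref{R}. The terms with $\alpha_m,\beta_m$ vanish because $\hat p(2\nu+2)=\hat p(2)=0$, and those with $b_{m+2}$ cancel. With
\[
J(\lambda,\mu)=\iint_{\theta_-<s<\theta<\theta_+}w(s,\theta)e^{i\lambda s+i\mu\theta}\,ds\,d\theta
\]
we obtain
\begin{multline}\label{long}
2ia_{m+2}\int_I\theta pe^{i(2\nu+2)\theta}d\theta
-\frac{a_m}{2i\nu}\big(J(-2,2\nu+2)-J(2\nu-2,2)\big)\\
-\frac{b_m}{2i\nu}\big(J(2-2\nu,2\nu+2)-J(2,2)\big)
=\frac{\hat p(4)}{2\nu^2}Tb_m+O(\nu^{-3}).
\end{multline}
The kernel $w$ is symmetric and equals $p(s)q(\theta)+q'(s)p(\theta)$. Hence $J(\lambda,\mu)+J(\mu,\lambda)=0$ whenever $\hat p(\lambda)=\hat p(\mu)=0$. So $J(2,2)=0$, and
\[
J(-2,2\nu+2)-J(2\nu-2,2)=J(-2,2\nu+2)+J(2,2\nu-2)=2\hat h(2\nu).
\]
Next, $i\lambda\int_{\theta_-}^\theta q(s)e^{i\lambda s}ds-q(\theta)e^{i\lambda\theta}$ is a step function of $\theta$ with fixed jump points, bounded uniformly in $\lambda$. The same holds for $q'$. Thus
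\[
J(2-2\nu,2\nu+2)=\frac i{2\nu}\int_Iw(\theta,\theta)e^{4i\theta}d\theta+O(\nu^{-2}).
\]
Finally $a_{m+2}=-c_1(q)a_m/(2\nu)+O(\nu^{-2})$ by \eqref{chain}, and the first integral in \eqref{long} is $O(\nu^{-1})$. So \eqref{long} says that $i\nu^{-1}a_m\hat g(2\nu)$ equals $\nu^{-2}$ times a fixed linear combination of $b_m$ and $Tb_m$, up to $O(\nu^{-3})$. Now apply \eqref{parts}.
\end{proof}

The next proposition is the central local result.

\begin{proposition}\label{collinear}
Assume \eqref{hyp}, and that $q$ and $q'$ take values in $\eta\R$ for some $\eta\in\C\setminus\{0\}$. Then $q=q'$.
\end{proposition}

\begin{proof}
Here $|c_j(p)|=|c_{-j}(p)|$, so by \eqref{det} Lemma~\ref{second} applies. Choose the origin of $\theta$ so that $c_1(q)=c_{-1}(q)=c\in\eta\R\setminus\{0\}$. The estimate \eqref{key} is homogeneous, so we may rescale the $v_m$ by constants to have
\begin{equation}\label{slow}
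v_{m+2}=c^{-1}M_m(q)v_m=\big(\mathrm{Id}+O(1/m)\big)v_m.
\end{equation}

Choose $y_1,y_2\in Y$ such that $v_{m_0}(y_1)$ and $v_{m_0}(y_2)$ span the same subspace of $\C^2$ as all values of $v_{m_0}$. This subspace contains the values of $Tv_{m_0}$. The matrices in \eqref{slow} do not depend on $y$. Hence each $Tv_m(y_j)$ is a linear combination of $v_m(y_1)$ and $v_m(y_2)$ with coefficients independent of $m$.

Let $s_m=|v_m(y_1)|+|v_m(y_2)|>0$. Pass to a subsequence of $\M$ along which both $v_m(y_j)/s_m$ converge. Then the $Tv_m(y_j)/s_m$ converge too. By \eqref{slow}, replacing $v_m$ by $v_{m+2t}$ for a fixed $t\ge0$ does not change these limits. For one $j$, the limit $(a,b)^\top$ of $v_m(y_j)/s_m$ is nonzero. The reflection $\theta\mapsto-\theta$ preserves $c$ and exchanges $a$ and $b$, so we may assume $a\ne0$.

Along a further subsequence, $e^{2i\nu\theta}\to\xi(\theta)$ for every $\theta\in I$ congruent modulo $\pi/2$ to a jump of $g$ or $p$. Divide \eqref{key} at index $m+2t$ by $s_m$ and take the limit. We find that $\sum_\theta[g](\theta)\xi(\theta)e^{4it\theta}$ is independent of $t$. Therefore
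\begin{equation}\label{gsum}
\sum_{\theta\in I\cap(\theta_0+\frac\pi2\Z)}[g](\theta)\xi(\theta)=0\qquad\text{if }e^{4i\theta_0}\ne1.
\end{equation}
In the same way, $c_{m+1}(p)=0$ on $\M$ and \eqref{parts} give, for every $\theta_0$,
\begin{equation}\label{psum}
\sum_{\theta\in I\cap(\theta_0+\frac\pi2\Z)}[p](\theta)e^{-2i(m_0+1)\theta}=0.
\end{equation}
Each of these sums has at most two terms, because $I$ is shorter than $\pi$.

Suppose that $p$ jumps at a point outside $\frac\pi2\Z$, and put $\varepsilon=(-1)^{m_0}$. By \eqref{psum}, this point is one of a pair $\theta_0,\theta_0+\pi/2\in I$ with
\[
[p](\theta_0+\pi/2)=\varepsilon[p](\theta_0)\ne0.
\]
Since $\xi(\theta_0+\pi/2)=\varepsilon\xi(\theta_0)$, equation \eqref{gsum} becomes
\begin{align*}
0&=[g](\theta_0)+\varepsilon[g](\theta_0+\pi/2)\\
&=[h](\theta_0)+\varepsilon[h](\theta_0+\pi/2)+\frac\pi2\,c\,[p](\theta_0)\,e^{2i\theta_0}.
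\end{align*}
The values of $h$ and the nonzero number $c[p](\theta_0)$ lie in $\eta^2\R$. So $e^{2i\theta_0}$ is real, which is a contradiction.

All jumps of $p$ thus lie in $I\cap\frac\pi2\Z$. Hence $p$ is a multiple of the indicator function of an interval of length $\pi/2$, and $c_1(p)=0$ gives $p=0$.
\end{proof}

For complex media with separated interfaces we need one more case.

\begin{proposition}\label{skew}
Let $q=\eta\chi_S$ and $q'=\eta'\chi_{S'}$, where $S,S'\Subset I$ are nonempty open intervals and $\eta,\eta'$ are linearly independent over $\R$. If $U,U'$ are matched, then $U=0$.
\end{proposition}

\begin{proof}
Suppose $U\ne0$. We have
\begin{equation}\label{sector}
c_j(q)c_{-j}(q)=\Big(\frac{\eta\sin(j|S|)}{2\pi j}\Big)^2,
\end{equation}
and $|\sin j\omega|<j\sin\omega$ for $j\ge2$ and $0<\omega<\pi$. So $q$ is nondegenerate, and \eqref{hyp} holds by Lemma~\ref{logder}. By \eqref{sector}, the products $c_1c_{-1}$ for $q$ and $q'$ differ. In view of \eqref{det}, and after a reflection, we may assume
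\[
c:=c_1(q)=c_1(q'),\qquad d:=c_{-1}(q)\ne d':=c_{-1}(q').
\]

We first show that both sectors are right angles. Let $j=m+1$ with $m\in\M$. The second row of $M_m(p)v_m=0$ gives $b_m=t_ja_m/j$, where $t_j=-jc_{-j}(p)/c_{-1}(p)$ is an exponential sum. In particular $a_m\not\equiv0$. The recursion in \eqref{chain} now gives
\[
\frac{t_{j+2}}{j+2}\Big(c+\frac{c_j(q)t_j}j\Big)=c_{-j}(q)+\frac{d\,t_j}j,
\]
and hence
\[
c\,t_{j+2}-jc_{-j}(q)-d\,t_j=\frac{2c\,t_{j+2}}j+O(j^{-2}).
\]
The left side is an exponential sum that tends to zero along $\M+1$, so it vanishes there. Then $t_{j+2}\to0$, so $t_j=0$ there as well. Hence $b_m=0$ and $c_{-j}(q)=c_{-j}(q')=0$. By \eqref{sector}, $|S|=|S'|=\pi/2$ and $\nu$ is odd.

Write $S=(\sigma,\sigma+\pi/2)$ and $S'=(\sigma',\sigma'+\pi/2)$. Then $2\pi ic=\eta e^{-2i\sigma}=\eta'e^{-2i\sigma'}$. So $0<|\sigma-\sigma'|<\pi/2$, and $e^{4i\sigma}\ne e^{4i\sigma'}$.

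We next evaluate \eqref{solv}. We have $a_{m+2}=-ca_m/(2\nu)$ and
\[
\hat q(2\nu\pm2)=0,\quad \hat q(2\nu)=\frac{i\eta e^{2i\nu\sigma}}\nu,\quad
W:=\int_I\theta qe^{i(2\nu+2)\theta}d\theta=\frac{\pi\eta e^{i(2\nu+2)\sigma}}{4i(\nu+1)}.
\]
Integrate \eqref{ode} for $R_{m+2}$ against $\theta E$ over $(\theta_-,\theta_-+2\pi)$, and read off the boundary terms from \eqref{R}. The terms containing $a_{m+4}$ cancel, leaving
\[
2(\nu+2)\int_\T R_{m+2}E=4\pi(\nu+2)\beta_{m+2}+ia_{m+2}W.
\]
For odd $\nu$, the functions $e^{-2is+i(2\nu+2)\theta}$ and $e^{i(2\nu-2)s+2i\theta}$ both have integral $-1/(2\nu)$ over $0<s<\theta<\pi/2$. So the last term of \eqref{R} does not contribute to $\int qR_mE$, and
\[
\int_\T qR_mE=2\pi d\beta_m+ia_{m+2}W.
\]
Fix $y$ with $a_{m_0}(y)\ne0$. At this point $\tau=Ta_m/a_m$ is independent of $m$. With $x_\nu=\nu\beta_m/a_m$, equation \eqref{solv} for $q$ and for $q'$ reads
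\[
c\,x_{\nu+2}-d\,x_\nu=e^{2i\nu\sigma}f_\eta(\nu),\qquad
c\,x_{\nu+2}-d'x_\nu=e^{2i\nu\sigma'}f_{\eta'}(\nu),
\]
where
\[
f_\eta(\nu)=\frac{i\eta}{16\pi(\nu+1)}\Big(\eta-\frac{4\tau}{\nu-1}\Big).
\]
Subtracting gives $(d'-d)x_\nu=e^{2i\nu\sigma}f_\eta(\nu)-e^{2i\nu\sigma'}f_{\eta'}(\nu)$. Insert this in the first equation. The sequences $e^{2i\nu\sigma}$ and $e^{2i\nu\sigma'}$, for large odd $\nu$, are linearly independent over the rational functions, since their ratio has no limit. Hence
\[
c\,e^{4i\sigma'}f_{\eta'}(\nu+2)=d\,f_{\eta'}(\nu).
\]
But $f_{\eta'}(\nu+2)/f_{\eta'}(\nu)=1-2/\nu+O(\nu^{-2})$ is not constant. This is a contradiction.
\end{proof}

We now find an edge at which these propositions apply.

\begin{lemma}\label{edge}
Let $V\ne V'$ be polyhedral potentials with $A_{u^i}=A'_{u^i}$. In suitable coordinates, $k^2(1+V)=\kappa+q(\theta)$ and $k^2(1+V')=\kappa+q'(\theta)$ near the origin, where $q\ne q'$ and both vanish on some common arc. The expansions $U,U'$ of the total fields are nonzero and matched. At least one of $q,q'$ is not flat.
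\end{lemma}

\begin{proof}
Choose finitely many hyperplanes that cut $\R^n$ into chambers on which $V$ and $V'$ are constant. Let $K$ be the union of the closures of the chambers where $V\ne V'$, and let $G$ be the unbounded component of $\R^n\setminus K$. By Rellich's lemma and unique continuation, $u=u'$ in $G$.

For $x\in K$, let $\Gamma_x$ be the convex hull of the tangent cones at $x$ of the chambers in $K$. Let $x+F_x$ be the intersection of the hyperplanes through $x$, so that $F_x\subset\Gamma_x$. Call $x$ \emph{exposed} if $F_x$ is the largest linear subspace of $\Gamma_x$ and $x$ is a limit of points of $G\setminus(x+\Gamma_x)$. If $x$ is exposed and $B$ is a small ball about $x$, then $B\setminus(x+\Gamma_x)$ is connected and misses $K$, so it lies in $G$.

A vertex of the convex hull of $K$ is exposed, with $F_x=\{0\}$. Let $x$ be exposed with $\dim F_x<n-2$. Choose $e$ spanning an extreme ray of the pointed cone $\Gamma_x/F_x$. Modulo $F_x$, this ray is an edge of one of the tangent cones. Hence $x_1=x+te$, for small $t>0$, lies in $K$ and has $F_{x_1}=F_x+\R e$. Moreover $\Gamma_{x_1}\subset\Gamma_x+\R e$, and the largest subspace of the latter cone is $F_x+\R e$. Near $x_1$ the sets $x+\Gamma_x$ and $x_1+\Gamma_x+\R e$ coincide, and $x_1$ is on their boundary. So $x_1$ is exposed.

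By induction there is an exposed $x$ with $\dim F_x=n-2$. Take it as the origin, with $F_x=\{z=0\}$. Near it $V$ and $V'$ are different functions of $\theta$. The planar sector $\Gamma_x/F_x$ has angle less than $\pi$, and outside it $V=V'$ and $u=u'$. Let $\kappa$ be a value of $k^2(1+V)$ there, and apply Lemma~\ref{expansion}. Finally, $p(\theta)+p(\theta+\pi)$ vanishes on some arc but not everywhere. So $p$ is not flat, and $q,q'$ cannot both be flat.
\end{proof}

The next two lemmas are used only in the plane.

\begin{lemma}\label{converge}
Let $n=2$ and $c_1(q)c_{-1}(q)\ne0$, and let $U$ be a formal solution with $N^{J+1}U=0$. Then $\tilde u=\sum_mr^mu_m(\theta,\log r)$ converges to a solution of \eqref{local} in $\R^2$. On each ray from the origin, $\tilde u$ and $\nabla\tilde u$ are polynomials in $\log r$ with coefficients entire in $r$. If $U$ is the expansion of a solution $u$, then $u=\tilde u$ near the origin.
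\end{lemma}

\begin{proof}
Write $u_m=\sum_{j\le J}f_{m,j}\ell^j/j!$. Then
\begin{equation}\label{coef}
(\partial_\theta^2+m^2)f_{m,j}=-(q+\kappa)f_{m-2,j}-2mf_{m,j+1}-f_{m,j+2}.
\end{equation}
Call a sequence \emph{rapid} if it is $O(\delta^m)$ for every $\delta>0$. We show by descending induction on $j$ that the $L^2$ norms $\|f_{m,j}\|$ are rapid. The following inequalities hold for large $m$, up to rapid terms.

Since $|m^2-l^2|\ge m$ for integers $l\ne\pm m$, equation \eqref{coef} gives $\|(1-\Pi_m)f_{m,j}\|\le Cm^{-1}\|f_{m-2,j}\|$. Applying $\Pi_{m+2}$ to \eqref{coef} at index $m+2$ shows that $\Pi_{m+2}((q+\kappa)f_{m,j})$ is rapid. The matrices $M_m(q)^{-1}$ are bounded for large $m$, so $\|\Pi_mf_{m,j}\|\le C\|(1-\Pi_m)f_{m,j}\|$. Together these give $\|f_{m,j}\|\le Cm^{-1}\|f_{m-2,j}\|$, which completes the induction step.

By \eqref{coef}, the $H^2(\T)$ norms are rapid too. As $u_0$ and $ru_1$ are polynomials in $x$, the series converges in $H^2_{loc}$ and has the stated properties. Finally, $u-\tilde u$ is a solution that vanishes to infinite order at the origin.
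\end{proof}

Let $n=2$, $z=x_1+ix_2$, and let $Z\subset\C$ be finite. A function on a convex open subset of $\C\setminus Z$ has \emph{type $Z$} if it and its first derivatives are finite sums of terms
\[
F(x)\log^j(z-a),\qquad F(x)\log^j(\bar z-\bar a),\qquad a\in Z,\ j\ge0,
\]
with $F$ entire on $\C^2$. This notion is compatible with rigid motions. Such a function continues analytically along every path that avoids $Z$, and it keeps its type.

\begin{lemma}\label{cauchy}
Let $Z=\bar Z$ and $\mu\in\C$. Let $u$ solve $(\Delta+\mu)u=0$ on one side of an open interval in $\R\setminus Z$ and be $C^1$ up to it, with $u=f$ and $\partial_2u=g$ there. Suppose that $f$, $df/ds$ and $g$ are finite sums of terms $\varphi(s)\log^j(s-a)$, with $\varphi$ entire and $a\in Z$. Then $u$ has type $Z$ on that side near each point of the interval. If $f$ and $g$ are entire, then so is $u$.
\end{lemma}

\begin{proof}
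We use the classical Riemann representation, see \cite{Vek}. The kernel $H(x,s)=J_0\big(\sqrt{\mu(z-s)(\bar z-s)}\big)$ is entire in $(x,s)$. Differentiation shows that
\[
\frac{f(z)+f(\bar z)}2+\frac1{2i}\int_{\bar z}^z\big(\partial_{x_2}H(x,s)f(s)+H(x,s)g(s)\big)ds
\]
solves the equation with Cauchy data $f,g$. It equals $u$ by uniqueness for the Cauchy problem. It and its first derivatives consist of terms of the required form and of integrals $\int_{\bar z}^z\Phi(x,s)\log^j(s-a)\,ds$ with $\Phi$ entire. Integrate by parts, using the primitive of $\Phi$ that vanishes at $s=a$. This gives terms of the required form and an integral of the same kind with $j-1$ in place of $j$. The claim follows by induction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{examples}]
The $c_j(\rho)$ depend only on the function $\rho^+(\theta)=\rho(\theta)+\rho(\theta+\pi)$ on $\R/\pi\Z$.

(a) If $\rho^+$ is not constant, it is a constant plus $\eta\chi_S$ with $\eta\ne0$ and $0<|S|<\pi$. Then \eqref{sector} and the inequality after it apply. The profiles of the potentials listed jump in at most two directions modulo $\pi$.

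(b) Let $\rho^+$ have real jumps $d_l$ at three distinct points $\theta_l\in\R/\pi\Z$, where some $d_l$ may be zero. Then $\sum d_l=0$ and $4\pi ic_1=\sum d_le^{-2i\theta_l}$. Three distinct points of a circle are not collinear, so $c_1=0$ forces all $d_l=0$.

(c) Given a profile, move the origin slightly along $\{z=0\}$ so that every facet hyperplane through it contains $\{z=0\}$. The profile is then $\sum_jV_j\chi_{S_j}$, where each $S_j$ is empty, the whole circle, or an arc of length at most $\pi$. Up to isometries of $\T$, only finitely many tuples $(S_j)$ occur. If no $S_j$ has length in $(0,\pi)$, the profile is flat. Otherwise, by (a), none of the quadratic forms $c_1c_{-1}$ and $c_1c_{-1}-c_lc_{-l}$, $l\ge2$, in the variables $V_j$ is identically zero. The union of their zero sets is null. It is closed because $c_{\pm l}\to0$ locally uniformly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sepThm}]
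Suppose $V\ne V'$ and apply Lemma~\ref{edge}. By symmetry we may assume that $q$ is not flat. It is then nondegenerate by Proposition~\ref{examples}(a), and \eqref{hyp} holds by Lemma~\ref{logder}. The interfaces are separated and $q,q'$ take the value zero, so $q=\eta\chi_S$ and $q'=\eta'\chi_{S'}$ for some nonempty arcs $S,S'$, with $\eta\ne0$. If $\eta'\in\eta\R$, then Proposition~\ref{collinear} gives $q=q'$, a contradiction. Otherwise $q$ and $q'$ can agree only where both vanish. Then $S,S'\Subset I$, and Proposition~\ref{skew} gives $U=0$, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{regThm}]
If $V\ne V'$, Lemma~\ref{edge} gives real $q\ne q'$, one of which, say $q$, is not flat. By regularity it is nondegenerate. Then \eqref{hyp} holds by Lemma~\ref{logder}, and Proposition~\ref{collinear} gives $q=q'$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{planeThm}]
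Suppose $V\ne V'$. We show that $A_{u^i}\equiv0$ and that $u^i$ has a zero. In Lemma~\ref{edge} we may assume that $q$ is not flat, so $V\ne0$ and $c_1(q)\ne0$. By Proposition~\ref{collinear}, some power of $N$ annihilates $U$.

Cut the plane by finitely many lines into chambers on which $V$ is constant. The field $u$ is $C^1$ in the plane and real-analytic in each chamber. Apply Lemmas~\ref{converge} and \ref{cauchy} on a ray from the origin. They show that $u$ has type $\{0\}$ on a disc in one chamber. If $u$ has type $Z$ on a disc in a chamber, then by continuation it has type $Z$ on every convex open subset of that chamber which misses $Z$. By Lemma~\ref{cauchy}, it then has type $Z\cup Z^*$ on a disc in any chamber that shares a side with it, where $Z^*$ is the mirror image of $Z$ in that side. So there is one finite $Z$ that serves for all chambers.

Let $K$ be the convex hull of the support of $V$, and let $a$ be any vertex of $K$. The profile of $V$ at $a$ is nonzero and supported in an arc shorter than $\pi$. It is not flat, so it has $c_1\ne0$. In a thin sector at $a$ the field has type $Z$. Hence its expansion $U_a$ has bounded degree in $\ell$ on an arc. Some $N^{J+1}U_a$ thus vanishes on an arc, and so it is zero. Apply Lemmas~\ref{converge} and \ref{cauchy} on a ray from $a$ that leaves $K$. They show that $u$ has type $\{a\}$ on a disc outside $K$.

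Therefore $u|_{\R^2\setminus K}$ continues analytically along all paths in $\R^2\setminus\{a\}$. A loop around $K$ generates the fundamental group of this set and returns the same germ. So the continuation is single-valued. The continuations obtained from two different vertices agree on their connected common domain, and together they form an entire solution of the Helmholtz equation. Thus $u-u^i$ agrees outside $K$ with an entire radiating solution. It vanishes there, and $A_{u^i}\equiv0$.

Since $u=u^i$ outside $K$, the formal solution $NU_a$ vanishes on an arc, so it is zero. As $c_1\ne0$, Lemma~\ref{logder} shows that $U_a$ does not have order zero. Hence $u^i(a)=u(a)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cellThm}]
We follow the induction of \cite{BL}. By Rellich's lemma and connectedness, $u=u'$ outside $\overline{\bigcup_j\Sigma_j}$. Assume that $V=V'$ and $u=u'$ on $\Sigma_l$ for all $l<j$. Near the given vertex of $\Sigma_j$, both equalities then hold outside $\overline{\Sigma_j}$, and only finitely many cells are present.

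Choose a generic point of an $(n-2)$-dimensional face of $\Sigma_j$ near this vertex; for $n=2$ take the vertex itself. There the expansions are nonzero and matched, and $p=\eta\chi_S$ with $0<|S|<\pi$ and $\eta=k^2(V-V')|_{\Sigma_j}$. If $\eta\ne0$, then $p$ is nondegenerate, contrary to Lemma~\ref{first}. So $V=V'$ on $\Sigma_j$, and unique continuation gives $u=u'$ on $\Sigma_j$.
\end{proof}

\begin{remark}\label{sharp}
A degenerate junction can be locally invisible. Let $n=2$ and $q=\chi_{(-\pi/4,0)}-\chi_{(0,\pi/4)}$. Then $c_j=i\sin^2(j\pi/4)/(\pi j)$, so $M_1(q)$ is singular and $M_m(q)$ is invertible for $m\ge2$. Take $u_1\ne0$ with coefficient vector in $\ker M_1(q)$, and let the terms of even index be zero. If $\Pi_{m+2}((q+\kappa)u_m)=0$, then \eqref{rec} has a solution $u_{m+2}$ independent of $\ell$. Its component $\Pi_{m+2}u_{m+2}$ can be chosen so that the same condition holds at the next step. By Lemma~\ref{converge}, this gives a solution $u\ne0$ of \eqref{local}. By Lemma~\ref{cauchy}, $u$ agrees outside the sector $|\theta|\le\pi/4$ with an entire solution of $(\Delta+\kappa)u'=0$.

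So the condition $N^jU\ne0$ cannot be dropped from Proposition~\ref{collinear}. The example is local and does not give two compactly supported media with the same far field. We do not know whether Theorem~\ref{regThm} holds for all polyhedral potentials.
\end{remark}

\end{document}
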